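# A short proof that positive sofic entropy implies Li–Yorke chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Li proved that near every nondiagonal IE-tuple of a sofic group action there is a chaotic Cantor set all of whose finite tuples are IE-tuples. They deduced that positive sofic entropy implies Li–Yorke chaos. We give a short proof of both results, starting from the definitions. It uses one counting inequality, a maximal matching, and Baire's theorem. No result from entropy theory or extremal combinatorics is assumed.

## 1. Introduction

Throughout, $G$ is a countably infinite group with a sofic approximation sequence $\Sigma$, acting continuously on a compact metric space $(X,\rho)$. Sofic entropy $h_\Sigma(X,G)$ and $\Sigma$-IE-tuples are defined in Section 2. We write $s\to\infty$ when $s$ leaves every finite subset of $G$.

**Theorem A** (Kerr–Li [KL13, Theorem 8.1]). *Let $(x_1,\dots,x_k)$ be a $\Sigma$-IE-tuple whose entries are not all equal, and let $A_j$ be a neighbourhood of $x_j$. Then there are pairwise disjoint Cantor sets $Z_j\subseteq A_j$ whose union $Z$ has the following properties.*

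1. *Every nonempty finite tuple of points of $Z$ is a $\Sigma$-IE-tuple.*
2. *For every continuous $\theta:Z\to Z$,*
$$\liminf_{s\to\infty}\ \max_{z\in Z}\rho(sz,\theta(z))=0.$$

Every map from a finite subset of $Z$ to $Z$ has a locally constant extension to $Z$. So (2) contains the statement in [KL13]: for distinct $y_1,\dots,y_m\in Z$ and arbitrary $y_1',\dots,y_m'\in Z$, one has $\liminf_{s\to\infty}\max_l\rho(sy_l,y_l')=0$.

**Theorem B** (Kerr–Li [KL13, Proposition 4.16(3) and Corollary 8.4]). *One has $h_\Sigma(X,G)>0$ if and only if there is a $\Sigma$-IE-pair with distinct entries. In that case the action is Li–Yorke chaotic: there is an uncountable $Z\subseteq X$ such that all distinct $x,y\in Z$ satisfy*
$$\liminf_{s\to\infty}\rho(sx,sy)=0<\limsup_{s\to\infty}\rho(sx,sy).$$

### Previous proofs

For a single map, positive entropy implies Li–Yorke chaos by a theorem of Blanchard, Glasner, Kolyada and Maass [BGKM]. The approach through independence began in [KL07].

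The only proof of Theorem A that I know of is the original one. It uses the Karpovsky–Milman theorem [KM] and a splitting lemma [KL07, Lemma 3.6], which also rests on that theorem. The original proof of Theorem B uses, in addition, a lemma of Glasner and Weiss [GW, Lemma 2.3].

Two later papers strengthen the Li–Yorke conclusion in other directions.

- Li and Rong [LR] obtain it from positive naive entropy, for every countably infinite group. They import two combinatorial lemmas from [KL07] and use a more elaborate version of the Kerr–Li recursion.
- Liu [Liu] obtains it along every injective sequence in a sofic group. The proof uses the sofic variational principle, Hayes's theorem on relative mixing over the Pinsker factor, and Mycielski's theorem.

Neither gives conclusion (1) of Theorem A. We do not reprove these extensions.

### What is new

The contribution is the proof. It replaces the steps of [KL13] as follows.

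| Step | In [KL13] | Here |
|---|---|---|
| From entropy to independence | Glasner–Weiss lemma | Lemma 2 |
| From sets to points | Splitting lemma | Lemma 2 again |
| Errors in equivariance | Stirling's formula and Karpovsky–Milman, to make the exceptional set uniform | Markov's inequality |
| Finding a group element $s$ | An overlap estimate, then stabilising $s$ over all parameters | A maximal matching in which $s$ may vary |
| Building $Z$ | A recursion on $k^{2^{m-1}}$ sets with six invariants | Baire's theorem in a space of maps, with injectivity automatic |

The proof works for both the ultrafilter and the limit superior conventions of [KL13]. It also shows that the sets $Z$ are generic, in the sense of Proposition 4.

Several ingredients have earlier sources. Lemma 1 is a quantitative form of [KL07, Lemma 3.3]. Counting shattered sets goes back to Pajor [Pa]. Using that count to choose a label to exclude is an idea of Alon, Hanneke, Holzman and Moran [AHHM], which Gao, Ma, Rong and Tran [GMRT] extended and applied to dynamics. We recast it as a direct induction. The compactness step in Lemma 2 follows Blanchard [Bl]. Packing translates of an independence set, as in Lemma 3, comes from [KL13, Lemma 8.2]. Category constructions of chaotic Cantor sets are in the tradition of [My, Ak, BH].

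## 2. Definitions

Write $[d]=\{1,\dots,d\}$. For maps $f,g$ from a set into $X$, put $\rho_\infty(f,g)=\sup_u\rho(f(u),g(u))$.

Let $\mathbf U=(U_1,\dots,U_k)$ be a tuple of subsets of $X$. A set $S\subseteq X^d$ **shatters** $J\subseteq[d]$ with respect to $\mathbf U$ if for every $\omega:J\to[k]$ some $\varphi\in S$ satisfies $\varphi(a)\in U_{\omega(a)}$ for all $a\in J$. In particular, $S$ shatters $\emptyset$ exactly when $S\ne\emptyset$.

The sequence $\Sigma$ consists of maps $\sigma_i:G\to\operatorname{Sym}(d_i)$ with $d_i\to\infty$. We drop the index $i$ and write $d$ and $\sigma_s$. Soficity means that each condition
$$\sigma_s\sigma_ta=\sigma_{st}a\quad(s,t\in G),\qquad\qquad \sigma_sa\ne\sigma_ta\quad(s\ne t)$$
holds for a proportion of the sites $a\in[d]$ that tends to $1$ as $i\to\infty$. For nonempty finite $F\subseteq G$ and $\delta>0$, let
$$M=M(F,\delta,i)=\Big\{\varphi\in X^d:\ \frac1d\sum_{a=1}^d\rho\big(s\varphi(a),\varphi(\sigma_sa)\big)^2<\delta^2\ \text{ for all }s\in F\Big\}.$$

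Let $\mathfrak F$ be either the cofinite filter or a free ultrafilter on $\mathbb N$. A statement about $(F,\delta,i)$ holds **eventually** if there are $F_0,\delta_0$ such that, for all $F\supseteq F_0$ and $\delta\le\delta_0$, the set of $i$ for which it holds belongs to $\mathfrak F$. It holds **frequently** if its negation does not hold eventually. Finitely many eventual statements eventually hold together. A frequent statement and an eventual one hold together for some $(F,\delta,i)$.

Since $M$ shrinks as $F$ grows and $\delta$ decreases, the definitions of [KL13] read as follows.

- A tuple $(x_1,\dots,x_k)$ is a **$\Sigma$-IE-tuple**, or IE-tuple for short, if for all neighbourhoods $U_j$ of $x_j$ there is $q>0$ such that, frequently, $M$ shatters a set of size at least $qd$ with respect to $(U_1,\dots,U_k)$.
- One has $h_\Sigma(X,G)>0$ if and only if there are $\varepsilon,\eta>0$ such that, frequently, $M$ contains more than $e^{\eta d}$ maps at pairwise $\rho_\infty$-distance at least $\varepsilon$.

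The cofinite filter gives the convention of [KL13, §§2 and 4], and an ultrafilter gives that of [KL13, §8].

Two facts follow directly from the definition.

**(a)** The IE-tuples form a closed subset of $X^k$. Indeed, an open neighbourhood of a limit of IE-tuples is a neighbourhood of one of them.

**(b)** If $(x_1,\dots,x_k)$ is an IE-tuple, so is $(x_{\pi(1)},\dots,x_{\pi(m)})$ for every map $\pi:[m]\to[k]$. Given neighbourhoods $V_l$ of $x_{\pi(l)}$, use $U_j=\bigcap_{\pi(l)=j}V_l$, an empty intersection being $X$.

## 3. Covering by boxes

A **box** in $X^d$ is a product $C_1\times\dots\times C_d$. The sets $C_a$ are its **sides**.

**Lemma 1.** *Let $k\ge2$, and let $U_1,\dots,U_k\subseteq X$ have empty intersection. For $S\subseteq X^d$, let $t(S)$ be the number of subsets of $[d]$ that $S$ shatters. Let $N(S)$ be the least number of boxes, with every side of the form $X\setminus U_j$, needed to cover $S$. Then for every $p\ge1$,*
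$$N(S)\le c_p^{\,d}\,t(S)^p,\qquad\text{where } c_p=1+k(1-1/k)^p .$$

*Proof.* We use induction on $d$. For $d=0$ we have $N(S)=t(S)\in\{0,1\}$.

For $d\ge1$, let $S'$ and $S_j$ be the projections to $X^{d-1}$ of $S$ and of $\{\varphi\in S:\varphi(d)\in U_j\}$, respectively. Clearly $t(S')\le t(S)$. Consider a set $J\subseteq[d-1]$. If some $S_j$ shatters $J$, then so does $S$. If all $k$ of them do, then $S$ also shatters $J\cup\{d\}$. Summing over $J$ and using $k\le2(k-1)$ gives
$$\sum_{j=1}^k t(S_j)\le(k-1)\,t(S).$$
So we can choose $j$ with $t(S_j)\le(1-1/k)\,t(S)$. Now
$$S\subseteq\big(S'\times(X\setminus U_j)\big)\cup(S_j\times X),$$
and $X$ is the union of the $k$ sets $X\setminus U_l$. Hence
$$N(S)\le N(S')+kN(S_j)\le c_p^{\,d-1}\big(t(S')^p+k\,t(S_j)^p\big)\le c_p^{\,d}\,t(S)^p.\qquad\square$$

For $R\subseteq X^k$, call a box **$R$-free** if each of its sides $C$ satisfies $C^k\cap R=\emptyset$.

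**Lemma 2.** *Let $k\ge 2$, and let $R\subseteq X^k$ be a compact set containing no IE-tuple and no constant tuple. Then for every $\eta>0$, eventually $M$ is covered by at most $e^{\eta d}$ boxes that are $R$-free.*

*Proof.* If $R$ is empty, use the single box $X^d$. Otherwise, each point of $R$ has an open neighbourhood $U_1\times\dots\times U_k$ such that, for every $q>0$, eventually $M$ shatters no set of size at least $qd$. Since the point is not constant, we may shrink the $U_j$ so that their intersection is empty. Finitely many of these neighbourhoods, say $m$, cover $R$.

Fix one of them. For each $0<q<1$, eventually
$$t(M)\le\sum_{l\le qd}\binom dl\le\sum_{l=0}^d\binom dl q^{\,l-qd}=\big(q^{-q}(1+q)\big)^d .$$
We have $c_p\to1$ as $p\to\infty$, and $q^{-q}(1+q)\to1$ as $q\to0$. Taking first $p$ large and then $q$ small, Lemma 1 shows that eventually $N(M)\le e^{\eta d/m}$.

This gives $m$ covers of $M$. Intersect one box from each, in all possible ways, to obtain a cover by at most $e^{\eta d}$ boxes. Each side $C$ of such a box misses some factor of each of the $m$ neighbourhoods, so $C^k\cap R=\emptyset$. $\square$

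## 4. Moving an IE-tuple

**Lemma 3.** *Let $(x_1,\dots,x_k,x_1',\dots,x_k')$ be an IE-tuple with $x_1,\dots,x_k$ not all equal. For every $\varepsilon>0$ and finite $E\subseteq G$, there are an IE-tuple $(y_1,\dots,y_k)$ and $s\in G\setminus E$ such that*
$$\rho(y_j,x_j)\le\varepsilon\quad\text{and}\quad\rho(sy_j,x_j')\le2\varepsilon\qquad\text{for all }j\in[k].$$

*Proof.* Shrink $\varepsilon$ so that two of the $x_j$ are more than $2\varepsilon$ apart. Let $q>0$ be given by the definition of an IE-tuple for the $\varepsilon$-balls about the $2k$ points. Choose a finite $W\subseteq G$ with $|W|\ge4/q$ such that
$$T=\{v^{-1}w: v,w\in W,\ v\ne w\}$$
misses $E$. This can be done one element at a time, since $G$ is infinite and each step excludes only finitely many choices. Put
$$B_{s,j}=\{y\in X:\rho(y,x_j)\le\varepsilon,\ \rho(sy,x_j')\le2\varepsilon\},\qquad R=\bigcup_{s\in T}B_{s,1}\times\dots\times B_{s,k}.$$
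The set $R$ is compact and contains no constant tuple. We must show that it contains an IE-tuple.

Suppose not, and put $\eta=q/(20k)$. We fix $(F,\delta,i)$ for which the following all hold.

- **(i)** $M$ shatters a set $J$ with $|J|\ge qd$, with respect to the $2k$ balls.
- **(ii)** $M$ is covered by at most $e^{\eta d}$ boxes that are $R$-free.
- **(iii)** All but at most $\eta d$ sites $a$ are *good*, meaning that $\sigma_v\sigma_{v^{-1}w}a=\sigma_wa\ne\sigma_va$ for all distinct $v,w\in W$.
- **(iv)** For each $\varphi\in M$, all but at most $\eta d$ sites $a$ satisfy $\rho(s\varphi(a),\varphi(\sigma_sa))\le\varepsilon$ for all $s\in T$.

This is possible because (i) holds frequently and the others hold eventually. Indeed, (ii) is Lemma 2 and (iii) is soficity. Statement (iv) follows from Markov's inequality once $F\supseteq T$ and $|T|\delta^2\le\eta\varepsilon^2$.

*A large matching.* Take a maximal family of pairwise disjoint two-element subsets of $J$ of the form $\{a,\sigma_sa\}$ with $s\in T$. List them as $\{a_l,\sigma_{s_l}a_l\}$ for $l\in[n]$. Let $L$ be the set of good sites of $J$ that are left unmatched.

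The sets $\sigma_wL$, for $w\in W$, are pairwise disjoint. For suppose that $\sigma_wa=\sigma_vb$ with $a,b\in L$ and $v\ne w$. Since $a$ is good, $b=\sigma_{v^{-1}w}a$ and $b\ne a$, so $\{a,b\}$ could be added to the family. Therefore $|L|\le d/|W|\le qd/4$, and
$$n\ge\tfrac12\big(qd-\eta d-qd/4\big)\ge qd/4 .$$

*Counting.* By (i), for each $\omega\in[k]^n$ there is $\varphi_\omega\in M$ that sends $a_l$ to within $\varepsilon$ of $x_{\omega(l)}$, and $\sigma_{s_l}a_l$ to within $\varepsilon$ of $x'_{\omega(l)}$, for every $l$. By (iv),
$$\varphi_\omega(a_l)\in B_{s_l,\omega(l)}\quad\text{for all but at most $\eta d$ indices }l.\tag{$*$}$$

Fix an $R$-free box $\prod_aC_a$. For each $l$ there is $j_l\in[k]$ with $C_{a_l}\cap B_{s_l,j_l}=\emptyset$. If $\varphi_\omega$ lies in the box, then $(*)$ shows that
$$\xi(\omega):=|\{l:\omega(l)=j_l\}|\le\eta d.$$
For uniformly random $\omega$, Markov's inequality bounds the probability of this by
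$$2^{\eta d}\,\mathbb E\big[2^{-\xi}\big]=2^{\eta d}\Big(1-\frac1{2k}\Big)^n\le e^{\eta d-qd/(8k)} .$$
Every $\varphi_\omega$ lies in one of the boxes in (ii). Summing over these boxes gives $1\le e^{2\eta d-qd/(8k)}<1$, a contradiction. $\square$

## 5. The Cantor set

Let $K$ be a Cantor set. Let $\mathcal I$ be the set of nonconstant continuous maps $f:K\to X$ such that every nonempty finite tuple in $f(K)$ is an IE-tuple. By (a), $\mathcal I$ is a relatively open subset of a closed subset of the complete metric space $(C(K,X),\rho_\infty)$. So Baire's theorem applies to $\mathcal I$.

**Proposition 4.** *There is a dense $G_\delta$ set of maps $f\in\mathcal I$ that are injective and satisfy*
$$\liminf_{s\to\infty}\rho_\infty(sf,f\circ\gamma)=0\quad\text{for every continuous }\gamma:K\to K.\tag{$**$}$$

*Proof.* For continuous $\gamma:K\to K$, finite $E\subseteq G$ and $\varepsilon>0$, let
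$$O(\gamma,E,\varepsilon)=\{f\in\mathcal I:\rho_\infty(sf,f\circ\gamma)<\varepsilon\text{ for some }s\in G\setminus E\}.$$
This set is open in $\mathcal I$. We show that it is dense.

Let $f\in\mathcal I$, and take any $r>0$ with $5r<\min(\varepsilon,\operatorname{diam}f(K))$. Partition $K$ into nonempty clopen sets $P_1,\dots,P_m$ whose images under both $f$ and $f\circ\gamma$ have diameter at most $r$. Pick $u_j\in P_j$. The points $f(u_j)$ are not all equal, because $\operatorname{diam}f(K)>2r$. Lemma 3 therefore gives an IE-tuple $(y_1,\dots,y_m)$ and $s\notin E$ with
$$\rho(y_j,f(u_j))\le r,\qquad\rho\big(sy_j,f(\gamma(u_j))\big)\le2r .$$
Let $g$ take the value $y_j$ on $P_j$. Then $\rho_\infty(g,f)\le2r$. Since $\operatorname{diam}f(K)>4r$, the map $g$ is not constant, so $g\in\mathcal I$ by (b). Moreover,
$$\rho_\infty(sg,g\circ\gamma)\le\rho_\infty(sg,f\circ\gamma)+\rho_\infty(f,g)\le3r+2r<\varepsilon .$$
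This proves density.

Intersect the sets $O(\gamma,E,1/n)$ over all $n\in\mathbb N$, all finite $E\subseteq G$, and all $\gamma$ in a countable dense subset of $C(K,K)$. The result is a dense $G_\delta$ set. Each $f$ in it satisfies $(**)$ for those $\gamma$, and hence for all $\gamma$ by uniform continuity of $f$.

Finally, suppose that such an $f$ has $f(u)=f(v)$ with $u\ne v$. Then $sf(u)=sf(v)$ for all $s$, so $(**)$ gives $f(\gamma(u))=f(\gamma(v))$ for all $\gamma$. But $(\gamma(u),\gamma(v))$ can be any pair of points of $K$. So $f$ is constant, contrary to $f\in\mathcal I$. $\square$

**Proof of Theorem A.** Partition $K$ into nonempty clopen sets $K_1,\dots,K_k$, and let $f_0$ take the value $x_j$ on $K_j$. By (b), $f_0\in\mathcal I$. Choose $f$ as in Proposition 4 so close to $f_0$ that $Z_j:=f(K_j)\subseteq A_j$ for every $j$.

The map $f$ is a homeomorphism onto $Z=f(K)$, so the $Z_j$ are pairwise disjoint Cantor sets. Property (1) holds because $f\in\mathcal I$. Property (2) is $(**)$ for $\gamma=f^{-1}\circ\theta\circ f$. $\square$

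**Proof of Theorem B.** Suppose that no IE-pair has distinct entries, and let $\varepsilon,\eta>0$. Apply Lemma 2 to $R=\{(x,y):\rho(x,y)\ge\varepsilon\}$. Any two maps in an $R$-free box are at $\rho_\infty$-distance less than $\varepsilon$. So, eventually, every $\varepsilon$-separated subset of $M$ has at most $e^{\eta d}$ elements. Thus $h_\Sigma(X,G)\le0$.

Conversely, let $(x_1,x_2)$ be an IE-pair with $\rho(x_1,x_2)=3\varepsilon>0$. If $M$ shatters a set of size at least $qd$ with respect to the $\varepsilon$-balls about $x_1$ and $x_2$, then $M$ has an $\varepsilon$-separated subset of size at least $2^{qd}$. Thus $h_\Sigma(X,G)>0$.

Now apply Theorem A to this pair. For distinct $x,y\in Z$, property (2) with $\theta$ constant gives $\liminf_{s\to\infty}\rho(sx,sy)=0$. With $\theta$ the identity it gives $\limsup_{s\to\infty}\rho(sx,sy)\ge\rho(x,y)>0$. $\square$

## References

[AHHM] N. Alon, S. Hanneke, R. Holzman and S. Moran, *A theory of PAC learnability of partial concept classes*, Proceedings of FOCS 2021.

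[Ak] E. Akin, *Lectures on Cantor and Mycielski sets for dynamical systems*, Contemp. Math. 356 (2004).

[BGKM] F. Blanchard, E. Glasner, S. Kolyada and A. Maass, *On Li–Yorke pairs*, J. Reine Angew. Math. 547 (2002).

[BH] F. Blanchard and W. Huang, *Entropy sets, weakly mixing sets and entropy capacity*, Discrete Contin. Dyn. Syst. 20 (2008).

[Bl] F. Blanchard, *A disjointness theorem involving topological entropy*, Bull. Soc. Math. France 121 (1993).

[GMRT] G. Gao, J. Ma, M. Rong and T. Tran, *Variants of VC dimension and their applications to dynamics*, arXiv:2310.05353.

[GW] E. Glasner and B. Weiss, *Quasi-factors of zero entropy systems*, J. Amer. Math. Soc. 8 (1995).

[KL07] D. Kerr and H. Li, *Independence in topological and $C^\ast$-dynamics*, Math. Ann. 338 (2007).

[KL13] D. Kerr and H. Li, *Combinatorial independence and sofic entropy*, Commun. Math. Stat. 1 (2013); arXiv:1208.2464.

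[KM] M. G. Karpovsky and V. D. Milman, *Coordinate density of sets of vectors*, Discrete Math. 24 (1978).

[Liu] C. Liu, *Li–Yorke chaos along any infinite sequence: relative mixing, sofic and Rokhlin entropy versus naive entropy*, arXiv:2607.20735.

[LR] H. Li and Z. Rong, *Combinatorial independence and naive entropy*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1901.02657.

[My] J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964).

[Pa] A. Pajor, *Sous-espaces $\ell_1^n$ des espaces de Banach*, Hermann, Paris, 1985.
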